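\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{An elementary approach to Clifford-Wolf translations\\ of homogeneous Randers spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deng and Xu proved that an explicit family of non-Riemannian Randers metrics on odd-dimensional spheres is Clifford-Wolf homogeneous. We give a short proof which uses only the definition of the distance, the intermediate value theorem and a complex reflection. We also recover their classification of the Killing vector fields of constant length on homogeneous Randers spheres, without computing adjoint orbits.

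\textbf{Mathematics Subject Classification (2020)}: 53C30, 53C60.

\textbf{Key words}: Clifford-Wolf translations, Randers spheres, Zermelo navigation, Killing vector fields.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of S. Deng and M. Xu \cite{DX2} on Randers spheres. An isometry with constant displacement is known as a Clifford-Wolf translation, or CW-translation. A space is CW-homogeneous when such isometries carry any point to any other. V. N. Berestovskii and Yu. G. Nikonorov \cite{BN09} showed that the simply connected CW-homogeneous Riemannian manifolds are the products of Euclidean spaces, odd-dimensional round spheres and simply connected compact simple Lie groups with bi-invariant metrics. All of these are symmetric spaces.

Deng and Xu found non-symmetric examples in Finsler geometry. A $U(n+1)$-invariant Randers metric on $S^{2n+1}$ is described by three constants $(a,b,c)$, and their main theorem \cite[Theorem 5.3]{DX2} says that it is CW-homogeneous if $a=b+c^2$. They compute the projections of adjoint orbits, identify the geodesics with flow lines of Killing fields of constant length, and determine how long these lines minimize. The last step rests on an estimate for the eigenvalues of a product of unitary matrices and on a lemma about commutators. In \cite{DX3} they classify the simply connected CW-homogeneous Randers spaces by means of Zermelo navigation. That proof quotes \cite{DX2} for the spherical factors. It then passes from local to global CW-homogeneity by contradiction, using the transitivity of the centralizer of a Killing field of constant length on a symmetric space.

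Our proof writes down the CW-translation which carries one given point to another, and finds its displacement by comparing lengths of curves. It needs no Finsler geodesics, no correspondence between CW-translations and Killing fields, no eigenvalue estimate and no theory of symmetric spaces. \emph{The whole proof consists of Lemma \ref{distance}, the substitution \eqref{scale} and the two paragraphs following Theorem \ref{main}.} The rest of the paper recovers the other results of \cite{DX2}, and shows in particular that there are no further non-Riemannian examples. For this part, Lemma \ref{rigid} replaces both the unitary and the symplectic orbit computations.

The ingredients have earlier sources. The idea of moving with the flow of a Killing field goes back to A. Katok \cite{K73} and C. Robles \cite{R07}; elementary accounts are given in \cite{BGM16,FM18}. The first part of Lemma \ref{distance} is implicit in Robles' correspondence between minimizing geodesics, and an intermediate value argument like its second part occurs in \cite[Lemma 4.1]{DX3}. Berestovskii and Nikonorov \cite{BN14} showed that unitary maps suffice for the CW-homogeneity of the round sphere. The observation that only two eigenvalues can occur, used in Theorem \ref{unitary} and Proposition \ref{symplectic}, is taken from \cite{DX2}; it was applied to general Finsler metrics in \cite{XD15}. What we add is the shorter route, with direct proofs of all these ingredients.

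\section{Preliminary}

Let $(M,F)$ be a connected Finsler manifold. The distance $d_F(x,y)$ is the infimum of $\int F(\dot\gamma)$ over the piecewise $C^1$ curves $\gamma$ from $x$ to $y$. It need not be symmetric. The indicatrix at $x$ is the set $\{F=1\}\subset T_xM$. We write $I_0(M,F)$ for the identity component of the isometry group.

\begin{definition}
An isometry $\sigma$ is a CW-translation if its displacement $d_F(z,\sigma(z))$ does not depend on $z$. We call $(M,F)$ CW-homogeneous if for all $x,y$ some CW-translation sends $x$ to $y$. We call it restrictively CW-homogeneous if every point has a neighborhood such that this holds for all $x,y$ in it.
\end{definition}

A Randers metric has the form $F=\alpha+\beta$, with $\alpha$ a Riemannian norm and $\beta$ a one-form such that $|\beta(v)|<\alpha(v)$ for $v\neq0$. We use the navigation description of such metrics \cite{BRS04}. Let $(M,h)$ be a compact connected Riemannian manifold with norm $|\cdot|$ and distance $d_h$, and let $W$ be a vector field with $|W|<1$. The metric $F$ with \emph{navigation data} $(h,W)$ is the one whose indicatrix is the unit sphere of $h$ translated by $W$. Thus
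\begin{equation}\label{nav}
|v-F(v)W|=F(v).
\end{equation}
Solving this quadratic equation gives
\begin{equation}\label{randers}
F(v)=\sqrt{\nu|v|^2+\beta(v)^2}+\beta(v),\qquad
\nu=\frac1{1-|W|^2},\quad \beta(v)=-\nu\,h(v,W).
\end{equation}
So $F$ is a Randers metric, and it is non-Riemannian unless $W=0$. Every isometry of $h$ which preserves $W$ is an isometry of $F$.

\begin{lemma}\label{distance}
Suppose that $W$ is a Killing field of $h$ with flow $\phi_t$, and let $x,y\in M$.

(1) If $d_h(x,y)=t$, then $d_F(x,\phi_t(y))=t$.

(2) There is a $t\in[0,\operatorname{diam}(M,h)]$ with $d_h(x,\phi_{-t}(y))=t$.
\end{lemma}

\begin{proof}
(1) Let $\eta:[0,t]\to M$ be a shortest path for $h$ from $x$ to $y$, with unit speed. The velocity of $s\mapsto\phi_s(\eta(s))$ is $W$ plus a unit vector. So this curve has $F$-length $t$, and it runs from $x$ to $\phi_t(y)$.

Now let $\gamma:[0,1]\to M$ be any curve from $x$ to $\phi_t(y)$. Let $\ell(s)$ be the $F$-length of $\gamma|_{[0,s]}$, and put $L=\ell(1)$. Since the flow preserves $h$ and $W$, the curve $s\mapsto\phi_{-\ell(s)}(\gamma(s))$ has $h$-speed $|\dot\gamma-F(\dot\gamma)W|$, which is $F(\dot\gamma)$ by \eqref{nav}. It therefore has $h$-length $L$, and it runs from $x$ to $\phi_{t-L}(y)$. Continuing along the flow line to $y$, we get
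\[
t\le L+|t-L|\max|W|.
\]
As $\max|W|<1$, this forces $L\ge t$.

(2) The continuous function $t-d_h(x,\phi_{-t}(y))$ is nonpositive at $t=0$ and nonnegative at $t=\operatorname{diam}(M,h)$.
\end{proof}

\section{Homogeneous Randers metrics on spheres}\label{spheres}

Let $S$ be the unit sphere in $\mathbb K^{n+1}$ with its round metric $h$. Here either $\mathbb K=\mathbb C$, $n\ge1$ and $G=U(n+1)$, or $\mathbb K=\mathbb H$, $n\ge0$ and $G=Sp(n+1)$. Matrices act on the left and scalars on the right. We identify a matrix $A$ in the Lie algebra $\mathfrak g$ of $G$ with the vector field $z\mapsto Az$. For $\xi\in\operatorname{Im}\mathbb K$ with $|\xi|<1$, let $F_\xi$ be the $G$-invariant Randers metric with navigation data $(h,W)$, where $W(x)=x\xi$.

A vector $v\in T_xS$ splits as $v=xq+u$, with $q=x^*v\in\operatorname{Im}\mathbb K$ and $x^*u=0$. Since $G$ is transitive on orthonormal bases,
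\begin{equation}\label{orbit}
\text{the $G$-orbit of $(x,v)$ is determined by $x^*v$ and $|v|$.}
\end{equation}

For $\mathbb K=\mathbb C$ write $q=is$. If a Randers metric is invariant, so are its even part $\alpha$ and its odd part $\beta$. Hence the $U(n+1)$-invariant Randers metrics are
\begin{equation}\label{abc}
F(v)=\sqrt{as^2+b|u|^2}+cs,\qquad b>0,\quad a>c^2,
\end{equation}
and the non-Riemannian ones are those with $c\neq0$. By \eqref{randers}, the triple $(a,b,c)$ of $F_{i\lambda}$ is $(\nu^2,\nu,-\lambda\nu)$, where $\nu=1/(1-\lambda^2)$. It satisfies $a=b+c^2$, and this relation is preserved when $F$ is rescaled. Conversely, if $a=b+c^2$, then substitution gives
\begin{equation}\label{scale}
F=\frac b{\sqrt a}\,F_{i\lambda},\qquad\text{where}\quad \lambda=-\frac c{\sqrt a},\quad \nu=\frac ab.
\end{equation}

For $\mathbb K=\mathbb H$ we shall use the spectral theorem. Each $A\in\mathfrak{sp}(n+1)$ has an orthonormal basis $z_0,\dots,z_n$ with
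\begin{equation}\label{spectral}
Az_k=z_ke_kr_k,\qquad r_k\ge0,
\end{equation}
where the $e_k$ are unit imaginary quaternions. The $e_k$ can be prescribed arbitrarily, because replacing $z_k$ by $z_kp$, $|p|=1$, replaces $e_k$ by $\bar pe_kp$.

The next lemma says that a single vector field can determine an invariant metric. It is needed only for the classification results.

\begin{lemma}\label{rigid}
Let $J\in\mathfrak g$ be non-central with $J^2=-I$, and let $\xi\in\operatorname{Im}\mathbb K$, $|\xi|<1$. Then $F_\xi$ is the unique $G$-invariant Finsler metric for which the field $z\mapsto Jz+z\xi$ has constant length $1$.
\end{lemma}

\begin{proof}
Since $|Jz|=1$, the metric $F_\xi$ has this property. Suppose that $F$ has it too, and let $v\in T_xS$ with $|v|=1$. Write $x^*v=e\cos2\theta$, where $e\in\operatorname{Im}\mathbb K$, $|e|=1$ and $0\le\theta\le\pi/4$. Choose orthonormal vectors $z_\pm$ with $Jz_\pm=\pm z_\pm e$. Over $\mathbb C$ they exist because $J$ has both eigenvalues $\pm i$, and over $\mathbb H$ they exist by \eqref{spectral}. (If $n=0$, then $\theta=0$ and only $z_+$ is needed.)

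The point $z=z_+\cos\theta+z_-\sin\theta$ satisfies $z^*Jz=x^*v$. By \eqref{orbit} some $g\in G$ sends $(z,Jz)$ to $(x,v)$, and so it sends $Jz+z\xi$ to $v+x\xi$. Thus $F=1$ on the whole indicatrix of $F_\xi$, that is, $F=F_\xi$.
\end{proof}

\section{CW-translations of left invariant Randers metrics on compact Lie groups}

The method is easiest to see on a group, for instance $S^3=SU(2)$. In \cite[Section 4]{DX2} the following statement is proved for $SU(2)$, and its restrictive version for all compact connected groups. The simply connected case is contained in \cite{DX3}.

\begin{proposition}
Every compact connected Lie group of positive dimension carries a CW-homogeneous left invariant non-Riemannian Randers metric.
\end{proposition}

\begin{proof}
Take navigation data $(h,W)$ with $h$ bi-invariant, $W$ left invariant and $0<|W|<1$. The flow $\phi_t(z)=z\exp(tW)$ and the left translations preserve $h$ and $W$, and hence $F$. Given $x,y$, choose $t$ by Lemma \ref{distance}(2) and put $g=\phi_{-t}(y)x^{-1}$. By right invariance, $d_h(z,gz)=d_h(x,gx)=t$ for all $z$. So the isometry $z\mapsto\phi_t(gz)$, which sends $x$ to $y$, has constant displacement $t$ by Lemma \ref{distance}(1).
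\end{proof}

\section{Randers spheres with unitary isometry groups}

We first determine the Killing fields of constant length. A scalar matrix in $\mathfrak u(n+1)$ defines an invariant vector field, which has constant length for every invariant metric. The remaining case is settled by the following form of \cite[Theorem 5.2]{DX2}.

\begin{theorem}\label{unitary}
Let $F$ be a $U(n+1)$-invariant Finsler metric on $S^{2n+1}$. A non-scalar $X\in\mathfrak u(n+1)$ has constant length $L>0$ if and only if, for some $r>0$ and $\lambda\in(-1,1)$, the spectrum of $X$ is $\{ir(\lambda\pm1)\}$ and $F=(L/r)F_{i\lambda}$.

In particular, the metric \eqref{abc} admits such an $X$ if and only if $a=b+c^2$. These $X$ are then exactly the elements of $\mathfrak u(n+1)$ with spectrum $\{iL(-c\pm\sqrt a)/b\}$.
\end{theorem}

\begin{proof}
The equation $F(z,i\mu z)=L$ for $\mu\in\mathbb R$ does not depend on $z\in S$, and it has exactly two roots, of opposite signs. Write them as $r(\lambda\pm1)$ with $r>0$ and $|\lambda|<1$. If $X$ has constant length $L$, then evaluating at an eigenvector shows that each eigenvalue $i\mu$ of $X$ gives a root. Both roots occur, since $X$ is not scalar.

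Any $X\in\mathfrak u(n+1)$ with spectrum $\{ir(\lambda\pm1)\}$ equals $r(J+i\lambda I)$, with $J$ non-central and $J^2=-I$. By Lemma \ref{rigid} it has constant length $L$ exactly when $(r/L)F=F_{i\lambda}$. The last assertions follow from \eqref{scale}.
\end{proof}

We come to the main theorem. Its proof does not use Theorem \ref{unitary}.

\begin{theorem}\label{main}
If $a=b+c^2$, then the Randers metric \eqref{abc} on $S^{2n+1}$ is CW-homogeneous. More precisely, with $\lambda=-c/\sqrt a$, the maps
\begin{equation}\label{sigma}
\sigma=e^{i\lambda t}(I\cos t+iR\sin t),\qquad 0\le t\le\pi,\quad R=R^*=R^{-1},
\end{equation}
are CW-translations, and for any two points $x,y$ one of them sends $x$ to $y$.
\end{theorem}

\begin{proof}
By \eqref{scale} we may assume that $F=F_{i\lambda}$, so that $\phi_t=e^{i\lambda t}$. The matrix $\rho=I\cos t+iR\sin t$ is unitary, so $\sigma=\phi_t\rho$ is an isometry of $F$. For every $z\in S$ the number $z^*Rz$ is real. Hence $\operatorname{Re}(z^*\rho z)=\cos t$, that is, $d_h(z,\rho z)=t$. Lemma \ref{distance}(1) gives $d_F(z,\sigma z)=t$, and $\sigma$ is a CW-translation.

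Given $x$ and $y$, Lemma \ref{distance}(2) provides $t\in[0,\pi]$ and a unit tangent vector at $x$, which we write as $iw$, such that
\[
e^{-i\lambda t}y=x\cos t+iw\sin t.
\]
Tangency means that $x^*w$ is real, so $(x-w)^*(x+w)=0$. Let $R$ be $-1$ on $\mathbb C(x-w)$ and $+1$ on its orthogonal complement. Then $Rx=w$, and therefore $\sigma x=y$.
\end{proof}

We note three complements, in each of which $\lambda\neq0$.

First, \eqref{sigma} lists \emph{all} the CW-translations of $F_{i\lambda}$. The differential of an isometry $\sigma$ maps indicatrices linearly onto indicatrices. So it preserves their centers $W$, and then also $h$. Thus $\sigma$ is orthogonal and commutes with $i$, which means that it is unitary. If its displacement is the constant $t$, then for each pair $z,\sigma z$ the number given by Lemma \ref{distance}(2) must be $t$, by Lemma \ref{distance}(1). So $t\le\pi$ and $d_h(z,e^{-i\lambda t}\sigma z)=t$ for all $z$. Hence every eigenvalue of $e^{-i\lambda t}\sigma$ is $e^{it}$ or $e^{-it}$, and $\sigma$ has the form \eqref{sigma}.

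Second, let $X\in\mathfrak u(n+1)$ have spectrum $\{ir(\lambda\pm1)\}$, with $r>0$ and $|\lambda|<1$. For $0\le\tau\le\pi/r$ the map $\exp(\tau X)$ has the form \eqref{sigma}, so it is a CW-translation of $F_{i\lambda}$. Conversely, suppose that it is a CW-translation of an invariant metric $F$ for all small $\tau>0$. Then $F(Xz)=\lim_{\tau\downarrow0}d_F(z,\exp(\tau X)z)/\tau$ is constant, and $F$ is a multiple of $F_{i\lambda}$ by Theorem \ref{unitary}. This is \cite[Theorem 5.1]{DX2}.

Third, these metrics are non-symmetric in both senses considered in \cite{DX2}. For $u\ne0$ with $x^*u=0$ we have $d\beta(u,iu)=2c|u|^2\neq0$, so $\beta$ is not parallel for $\alpha$. A Randers metric is of Berwald type exactly when $\beta$ is parallel \cite[\S11.5]{BCS00}, so $F$ is not of Berwald type. The Berger metric $\alpha$ has the Ricci eigenvalue $2na/b^2$ along the Hopf circles and $(2n+2)/b-2a/b^2$ orthogonally to them \cite[Chapter 9]{B87}. These differ because $a\neq b$. If $\alpha$ were locally symmetric, the Ricci eigenspaces would be parallel, and then $\beta$, which has constant length, would be parallel too.

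\section{Randers metrics on $S^{4n+3}$ with symplectic isometry groups}

The Lie algebra of $Sp(n+1)U(1)$ consists of the fields $z\mapsto Az+z\zeta$ with $A\in\mathfrak{sp}(n+1)$ and $\zeta\in\mathbb Ri$. Its center is given by $A=0$.

\begin{proposition}\label{symplectic}
Let $F$ be an $Sp(n+1)$-invariant Finsler metric on $S^{4n+3}$. Suppose that $z\mapsto Az+z\zeta$ has constant length, where $0\neq A\in\mathfrak{sp}(n+1)$ and $\zeta\in\mathbb Ri$. Then $F$ is a multiple of $F_{\zeta/r}$ for some $r>|\zeta|$.
\end{proposition}

\begin{proof}
Write $\zeta=i\mu_0$ and let $L$ be the length. The equation $F(z,zi\mu)=L$ for $\mu\in\mathbb R$ does not depend on $z$. Taking $e_k=\pm i$ in \eqref{spectral}, we see that all the numbers $\mu_0\pm r_k$ are roots. Some $r_k=r$ is positive, so $L>0$. The equation then has exactly two roots, of opposite signs. Hence $r>|\mu_0|$ and every $r_k$ equals $r$. Now apply Lemma \ref{rigid} to $J=A/r$, $\xi=\zeta/r$ and the metric $(r/L)F$.
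\end{proof}

This gives Proposition 6.1 and Theorem 6.3 of \cite{DX2}.

\begin{theorem}\label{central}
Let $F$ be a non-Riemannian $Sp(n+1)$-invariant Finsler metric on $S=S^{4n+3}$. No nonzero element of $\mathfrak{sp}(n+1)$ has constant length. If $I_0(S,F)=Sp(n+1)U(1)$ and $n\ge1$, then every Killing field of constant length is central.
\end{theorem}

\begin{proof}
The first assertion is the case $\zeta=0$ of the proposition, since $F_0$ is the round metric. For the second, note that $F_{\zeta/r}$ is invariant under the group $U(2n+2)$ of orthogonal maps commuting with right multiplication by $i$. For $n\geq1$ this group has larger dimension than $Sp(n+1)U(1)$. So $F$ is not a multiple of $F_{\zeta/r}$, and $A$ must vanish.
\end{proof}

To assemble the cases we use, as in \cite{DX2}, the classification of Montgomery, Samelson and Borel (see \cite{MS43} and \cite[7.13]{B87}). An effective transitive action of a compact connected Lie group on a sphere is equivalent to the standard linear action of one of
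\[
SO(m),\ U(m),\ SU(m),\ Sp(m),\ Sp(m)U(1),\ Sp(m)Sp(1),\ G_2,\ Spin(7),\ Spin(9),
\]
the last three acting on $S^6$, $S^7$ and $S^{15}$.

\begin{theorem}
For a non-Riemannian homogeneous Randers metric $F$ on a sphere $S$ of dimension at least $2$, the following are equivalent.

(1) $F$ is CW-homogeneous.

(2) $F$ is restrictively CW-homogeneous.

(3) Some non-central element of the Lie algebra of $I_0(S,F)$ has constant length.

(4) $F$ is isometric to a metric \eqref{abc} with $a=b+c^2$.
\end{theorem}

\begin{proof}
The isometry group of $F$ is the stabilizer of $\beta\neq0$ in that of $\alpha$, so it is a compact Lie group. The isotropy representations of $SO(m)$, $Sp(m)Sp(1)$, $G_2$, $Spin(7)$ and $Spin(9)$ have no nonzero fixed vector, so these groups cannot preserve $\beta$. For $m\ge3$ the group $SU(m)$ is transitive on orthonormal pairs. It therefore has the same orbits in $TS$ as $U(m)$, and cannot be all of $I_0(S,F)$. Since $SU(2)=Sp(1)$ and $Sp(1)U(1)=U(2)$, the group $I_0(S,F)$ is $U(m)$ or $Sp(m)U(1)$ with $m\ge2$, or $Sp(m)$ with $m\ge1$. Theorems \ref{unitary} and \ref{central} now show that (3) implies (4). By Theorem \ref{main}, (4) implies (1), and clearly (1) implies (2).

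The remaining implication is a case of a general fact (compare \cite{BN09,DX3}), and we include the argument. Assume (2), and let $\gamma$ be a smooth curve with $\gamma(0)=x$ and $\dot\gamma(0)=v\neq0$. For large $k$ choose a CW-translation $\sigma_k$ sending $x$ to $\gamma(1/k)$. These maps tend uniformly to the identity. After passing to a subsequence, we can write $\sigma_k=\exp(t_kX_k)$ with $t_k\downarrow0$ and $X_k\to X\neq0$. Then $F(X(z))=\lim d_F(z,\sigma_kz)/t_k$ is independent of $z$, and hence positive. In a chart, $X(x)=\lim(\gamma(1/k)-x)/t_k$ is a positive multiple of $v$. The center of $I_0(S,F)$ has dimension at most one, so $X$ is non-central for a suitable $v$.
\end{proof}

For the metrics which fail (4), the classification here, like that in \cite{DX2}, concerns Killing fields of constant length. We make no assertion about their CW-translations of large displacement.

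\end{document}
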